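\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\mr}[1]{\mathring{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf 1}
\title{Coagulation--collisional breakage processes with vanishing diffusion in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study clusters of integer mass that diffuse in a bounded domain and, upon collision, may merge, exchange mass or shatter. The diffusion coefficients $d_k$ depend on the mass and may tend to zero. We prove that this infinite quadratic reaction--diffusion system has a unique global, mass-conserving classical solution, in any space dimension and for continuous data of any size with sufficiently many moments. The outcome of a collision can be arbitrary if the collision kernel satisfies $a_{ij}=o((i+j)(d_i+d_j))$, which includes the Brownian kernel with Stokes--Einstein diffusion. Kernels of any polynomial growth are allowed if no mass is transferred in collisions, or if breakage prevails for large clusters. When $a_{ij}=O(ij)$, the solution is also unique among weak solutions.
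\end{abstract}

\section{Introduction}
\subsection{Coagulation and collisional breakage processes}

Two colliding clusters do not always stick together. Raindrops may coalesce or burst into a spray \cite{LoLi}, and the icy bodies in planetary rings grow in slow impacts and are shattered by fast ones \cite{Bri}. In such systems, breakage is caused by collisions, so its rate, like that of coagulation, is quadratic in the densities. Moreover, mass can pass from one partner to the other, and a fragment can be heavier than either parent. The spatially homogeneous theory of these processes goes back to \cite{ChRe,LaWr}; see also \cite{BLL}.

If the clusters are suspended in a fluid, they also diffuse, and the large ones do so slowly. By the Stokes--Einstein law, the diffusivity of a compact cluster of mass $k$ in three dimensions is proportional to $k^{-1/3}$. A realistic spatial model must therefore allow diffusion coefficients that are different from each other and have no positive lower bound.

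\subsection{The model}

Let $u_k(t,x)$ be the density of clusters of mass $k\in\mathbb N=\{1,2,\ldots\}$ at time $t$ and at a point $x$ of a bounded domain $\Omega\subset\mathbb R^N$. We consider
\begin{subequations}\label{model}
\begin{align}
\p_tu_k&=d_k\Delta u_k+Q_k(u),&&t>0,\ x\in\Omega,\\
\p_{\boldsymbol n}u_k|_{\p\Omega}&=0,\qquad u_k(0,\cdot)=\mr u_k,&&k\in\mathbb N,
\end{align}
\end{subequations}
where $Q_k=Q_k^+-Q_k^-$ and
\begin{equation}\label{Q}
Q_k^+(u)=\frac12\sum_{i,j\ge1}a_{ij}b^k_{ij}u_iu_j,\qquad Q_k^-(u)=u_k\sum_{j\ge1}a_{kj}u_j .
\end{equation}
Here $a_{ij}$ is the collision kernel and $b^k_{ij}$ is the mean number of clusters of mass $k$ that emerge from a collision of masses $i$ and $j$. Coalescence corresponds to $k=i+j$, so \eqref{Q} contains both Smoluchowski's operator and the nonlinear fragmentation operator.

Most of the literature on diffusing clusters concerns coagulation with spontaneous, that is, linear, fragmentation. There the gain of mass $k$ from larger clusters is linear, and the densities can be bounded by induction on $k$, \cite{Wr}. For pure coagulation, Hammond and Rezakhanlou \cite{HaRe} proved mass conservation if
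\begin{equation}\label{HR}
\lim_{i+j\to\infty}\frac{a_{ij}}{(i+j)(d_i+d_j)}=0,
\end{equation}
and obtained pointwise bounds and uniqueness for non-increasing $d_k$. With linear fragmentation, Bouton \cite{Bou} recently proved mass conservation for $N\le2$ and additive kernels, and regularity for $N\le4$ and smaller rates. Shindin \cite{Shi} constructed global classical solutions of a continuous model with vanishing diffusion and power rates dominated by fragmentation.

Collisional breakage destroys the triangular structure of these problems, and much less is known about it. Walker \cite{Wal} constructed strong solutions of a continuous model with bounded masses, which are global in special cases. For the discrete model, Ca\~nizo, Desvillettes and Fellner \cite{CDF} obtained weak solutions for non-degenerate diffusion. Das and Jaiswal \cite{DaJa} have now proved the existence of weak solutions of the nonlinear fragmentation equation with degenerate diffusion. To our knowledge, global regularity and uniqueness for \eqref{model} with large data have remained open. Even for finitely many species, \eqref{model} is a quadratic system with mass conservation, whose global regularity in all dimensions was established only in \cite{FMT}, following \cite{Kan,CGV,Sou}. The estimates in those papers depend on the number of species and on $\inf_kd_k$.

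In this paper, we solve this problem for bounded diffusion coefficients that vary at most polynomially with the mass. Under \eqref{HR}, for any $N$ and any $b^k_{ij}$, we show that \eqref{model} has a global classical solution which conserves mass and is the only weak solution. Condition \eqref{HR} is not needed for collisions without mass transfer, nor when breakage prevails for large clusters. The results are collected in Theorem \ref{Thsum}.

Our approach is based on an idea of Banasiak and Majozi \cite{BaMa}, who used it for the local solvability of a continuous model with linear fragmentation. They take the supremum in $x$ before integrating over the masses and dominate the gain term by an $x$-independent operator. They then raise the exponent of the mass weight until the transfer from large to small clusters becomes a small perturbation. Their argument needs a loss rate with a lower bound independent of $x$, and the rate in $Q^-_k$ has none. We replace it by an absorption term generated by the test function, and we apply the large-weight argument in a scale-invariant norm of Morrey type. The point is that the diffusivities within one dyadic range of masses are comparable. Each range can thus be estimated with the same constant, and a large weight makes the coupling between the ranges small.

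We use some other known ideas. The time integral of the diffusive mass flux is a standard tool for systems with mass control, \cite{Pie,FMT,BDD}. The test function built from it is an analytic form of Khas'minskii's lemma \cite{Kha}; a related use of potentials appears in \cite{HaRe}. The barrier in Lemma \ref{barrier} imitates the anomalous self-similar solutions of Barenblatt's equation \cite{KPV}. The passage from non-concentration to boundedness is a variant of the interpolation in \cite{Kan,FMT}, and the proof of Proposition \ref{ws} is in the spirit of \cite{Lio}.

Section \ref{prel} introduces the spaces and the barrier. Section \ref{solv} contains the a priori estimates and the existence and uniqueness theorem, under an abstract assumption on the collisions. In Section \ref{appl}, we verify that assumption for the models described above.

\section{Mathematical preliminaries}\label{prel}
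\subsection{Spaces}

Throughout, $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded connected open set with smooth boundary, and $\|\cdot\|$ is the norm of $C(\ov\Omega)$. The discrete counterpart of the space used in \cite{BaMa} is
\[
\X_r=\Big\{u=(u_k)_{k\in\mathbb N}\subset C(\ov\Omega):\ \|u\|_{\X_r}:=\sum_{k\ge1}k^r\|u_k\|<\infty\Big\},\qquad r\ge0.
\]
Its positive cone is denoted by $\X_{r,+}$. We write $\mathbb D=\{1,2,4,\ldots\}$.

\subsection{Semigroup associated with the diffusion}

Let $(G(\sigma))_{\sigma\ge0}$ be the Neumann heat semigroup on $\Omega$, with kernel $g_\sigma$. It is positive, contractive in $C(\ov\Omega)$, and preserves integrals. Put $V(\sigma)=\min\{\sigma,1\}^{N/2}$. There is $c=c(\Omega)\ge1$ such that, for $\sigma>0$ and $x,x'\in\Omega$,
\begin{equation}\label{gauss}
\frac{1}{cV(\sigma)}e^{-c|x-x'|^2/\sigma}\le g_\sigma(x,x')\le\frac{c}{V(\sigma)}e^{-|x-x'|^2/(c\sigma)},
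\end{equation}
see \cite{GSC}. Hence, with $\kappa=c^2$,
\begin{equation}\label{harnack}
g_\sigma\le\kappa(\sigma'/\sigma)^{N/2}g_{\sigma'},\qquad\sigma'\ge\kappa\sigma.
\end{equation}
For a fixed $T\ge1$ and $0\le f\in C(\ov\Omega)$, we define
\[
\|f\|_*=\sup_{0<\sigma\le T}\sigma\|G(\sigma)f\|.
\]
This quantity is subadditive and monotone in $f$. By contractivity,
\begin{equation}\label{star}
\|f\|_*\le T\|f\|,\qquad \|G(y)f\|\le\frac2y\|f\|_*\quad\text{for }0<y\le2T.
\end{equation}

We need a single supersolution for a whole interval $[\mu,1]$ of diffusivities. For $0<\mu\le1$, $x_0\in\Omega$ and $y>0$, let
\[
\Gamma_y(x)=\int_\mu^\infty F(z)g_{zy}(x_0,x)\,dz,\qquad F(z)=e^{-(z-2)_+}.
\]
This function is positive and smooth in $(y,x)$, and it satisfies the Neumann condition.

\begin{lemma}\label{barrier}
There are $c_1=c_1(\Omega)\ge1$ and $C_\mu=C(\Omega,\mu)\ge1$ such that, with
\[
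\alpha=\frac{\mu^{N/2}}{1+2c_1},\qquad\Phi_y=y^{1-\alpha}\Gamma_y,
\]
the following hold.
\begin{description}
\item (a) For any $d>0$,
\[
(\p_y-d\Delta)\Phi_y\ge-\frac1y\big(\alpha^{-1}\one_{d<\mu}+d\one_{d>1}\big)\Phi_y.
\]
\item (b) $c_1^{-1}g_y(x_0,\cdot)\le\Gamma_y\le C_\mu/V(y)$.
\item (c) For $f\ge0$ and $0\le\theta\le1/2$,
\[
\int_\Omega\Gamma_yf\,dx\le3\|G(\mu y)f\|,\qquad\int_\Omega\Gamma_y^{1-\theta}f\,dx\le C_\mu V(y)^\theta\|G(y)f\|.
\]
\end{description}
\end{lemma}

\begin{proof}
We write $g_s=g_s(x_0,\cdot)$ and $Y=\int_2^\infty F(z)g_{zy}dz\le\Gamma_y$. Averaging \eqref{harnack} over $\sigma'\in[2\kappa y,(2\kappa+1)y]$, we find $c_1\ge1$ such that
\begin{equation}\label{gY}
g_{zy}\le c_1z^{-N/2}Y,\qquad0<z\le2.
\end{equation}
Taking $z=1$ gives the lower bound in (b). We also get $\alpha\Gamma_y\le Y$ and $\alpha g_{\mu y}\le\Gamma_y$.

Let $Z=y\Gamma_y=\int_{\mu y}^\infty F(s/y)g_sds$. Since $\Delta g_s=\p_sg_s$ and $F'=-F\one_{z>2}$,
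\[
\Delta Z=-g_{\mu y}+Y,\qquad\p_yZ=-\mu g_{\mu y}+\int_2^\infty zF(z)g_{zy}dz\ge-\mu g_{\mu y}+2Y.
\]
Therefore
\[
(\p_y-d\Delta)Z\ge(d-\mu)g_{\mu y}+Y+(1-d)Y\ge\big(\alpha-\alpha^{-1}\one_{d<\mu}-d\one_{d>1}\big)\frac Zy,
\]
which is (a), because $\Phi_y=y^{-\alpha}Z$.

The first inequality in (c) follows from $\int_0^\infty F\,dz=3$ and contractivity. Next, $V(zy)\ge\mu^{N/2}V(y)$ for $z\ge\mu$, and $z/2+s^2/(cz)\ge c_2s$ with $c_2=\sqrt{2/c}$. Thus the upper bound in \eqref{gauss} gives
\[
\Gamma_y(x)\le C_\mu V(y)^{-1}e^{-c_2|x-x_0|/\sqrt y},
\]
which completes (b). By the lower bound in \eqref{gauss}, for any $x'\in\Omega$,
\[
\int_{\Omega\cap\{|x-x'|\le\sqrt y\}}f\,dx\le ce^cV(y)\|G(y)f\|.
\]
We cover $\Omega$ by such balls, centred at the points $x_l$ of a maximal $\sqrt y$-separated subset of $\Omega$. The sum $\sum_le^{-c_2|x_l-x_0|/(2\sqrt y)}$ is bounded by a constant depending only on $N$ and $c_2$. This gives the second inequality in (c), after enlarging $C_\mu$.
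\end{proof}

\section{Solvability of the diffusion--collision model}\label{solv}
\subsection{The truncated problem}

We assume that the diffusion coefficients are bounded and, after rescaling time, that their bound is $1$.
\begin{description}
\item (A1) $0<d_k\le1$, and there are $\gamma\ge1$, $\delta\ge0$ such that $d_i\le\gamma d_j\max\{i/j,j/i\}^\delta$ for all $i,j$.
\item (A2) $a_{ij}=a_{ji}\ge0$ and $b^k_{ij}=b^k_{ji}\ge0$. There are $a_0,\lambda\ge0$ such that
\[
a_{ij}\le a_0(i+j)^\lambda,\qquad\sum_{k=1}^{i+j}kb^k_{ij}=i+j,\qquad b^k_{ij}=0\ \text{ for }k>i+j.
\]
\end{description}
Assumption (A1) holds if $d_k$ is comparable to $k^{-\delta}$, and no monotonicity is required. It implies $d_k\ge d_1\gamma^{-1}k^{-\delta}$. By (A2) and $i+j\le2ij$, any nonnegative scalar sequence $\xi$ satisfies
\begin{equation}\label{major}
\sum_kk^s\big(Q_k^+(\xi)+Q_k^-(\xi)\big)\le a_02^{s+\lambda}\Big(\sum_kk^{s+\lambda}\xi_k\Big)^2,\qquad s\ge1,
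\end{equation}
and the associated bilinear forms obey the analogous bound. If $|u_k|\le\xi_k$ on $\Omega$, then $Q_k^\pm(\xi)$ is an $x$-independent majorant of $|Q_k^\pm(u)|$. In particular, $Q$ is a continuous quadratic map from $\X_{s+\lambda}$ to $\X_s$.

For a function $\chi$ on $\mathbb N$, we put
\[
\Pi_{ij}(\chi)=\sum_kk\chi(k)b^k_{ij}-i\chi(i)-j\chi(j).
\]
Then $\Pi_{ij}(1)=0$ and, whenever the sums converge absolutely,
\begin{equation}\label{weak}
\sum_kk\chi(k)Q_k(u)=\frac12\sum_{i,j}a_{ij}\Pi_{ij}(\chi)u_iu_j.
\end{equation}
For $0\le q\le m$, let $\mathcal W_{q,m}$ be the set of positive $\chi$ such that
\[
(k'/k)^q\le\chi(k')/\chi(k)\le(k'/k)^m,\qquad k\le k'.
\]
Our last assumption limits the transfer of mass to larger clusters.
\begin{description}
\item (A3) There is $q\ge0$ such that, for any $m\ge q$ and $\eta>0$, there is $k_0$ for which
\[
a_{ij}\Pi_{ij}(\chi)\le\eta\,i\chi(i)\,j(d_i+d_j),\qquad\chi\in\mathcal W_{q,m},\quad i\ge k_0,\quad j\le i.
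\]
\end{description}
We assume (A1)--(A3) in the rest of this section.

Let $\mr u\in\X_{r,+}$, $r\ge1$, and $n\in\mathbb N$. We replace $a_{ij}$ by $a_{ij}\one_{i+j\le n}$, and $\mr u_k$ by $\one_{k\le n}G(1/n)\mr u_k$. This preserves (A1)--(A3) with the same constants and does not increase $\|\mr u_k\|$. The result is a finite quasi-positive system with smooth compatible data. It has a nonnegative solution that is classical up to $t=0$ and exists as long as it stays bounded, \cite{Pie,LSU}.

Until Section \ref{full}, $u$ denotes this solution, extended by $u_k=0$ for $k>n$. We consider it on an interval $[0,T']$ of existence with $T'\le T$, and $\sup_t$ refers to this interval. Constants $C$ may depend on $\Omega$, $T$, $r$, $\|\mr u\|_{\X_r}$ and the coefficients, but never on $n$ or $T'$. We define
\[
\rho_K=\sum_{k\ge K}ku_k,\qquad\rho=\rho_1,\qquad J=\sum_kkd_ku_k,\qquad w(t)=\int_0^tJ(s)ds,
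\]
and $A=\|\mr u\|_{\X_1}$, $W=AT+1$, $\Psi=W-w$.

\begin{lemma}\label{pot}
We have $1\le\Psi\le W$ and $\sup_t\|\rho(t)\|_*\le C$. If $\Phi$ is a smooth positive function of $(t,x)$, $0<\theta<1$, $0<d\le1$ and $\phi=\Phi^{1-\theta}\Psi^\theta$, then
\begin{equation}\label{mult}
\frac{(\p_t+d\Delta)\phi}{\phi}\le(1-\theta)\frac{(\p_t+d\Delta)\Phi}{\Phi}+\theta A-\frac\theta W(J+d\rho).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $\p_t\rho=\Delta J$, and so $\Delta w=\rho-\rho(0)$. Hence $0\le\p_tw=J\le\rho\le\Delta w+A$. As $w$ satisfies the Neumann condition, the maximum principle gives $0\le w\le AT$. By \eqref{harnack}, for $\sigma\le T$,
\[
\sigma G(\sigma)\rho\le C\int_{\kappa\sigma}^{2\kappa\sigma}G(s)\big(\Delta w+\rho(0)\big)ds\le C\big(G(2\kappa\sigma)w-G(\kappa\sigma)w+\kappa\sigma A\big)\le C.
\]
Finally, $(\p_t+d\Delta)\Psi=-(J+d\rho)+d\rho(0)$, and \eqref{mult} follows from the identity
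\[
\frac{(\p_t+d\Delta)\phi}{\phi}=(1-\theta)\frac{(\p_t+d\Delta)\Phi}{\Phi}+\theta\frac{(\p_t+d\Delta)\Psi}{\Psi}-d\theta(1-\theta)\Big|\nabla\log\frac\Phi\Psi\Big|^2.\qedhere
\]
\end{proof}

The last term of \eqref{mult} is the absorption that will balance the growth of clusters.

\subsection{The tail of the mass distribution}

For $K\in\mathbb D$ and $m\ge q$, we define
\[
\chi_K(k)=\min\{(k/K)^m,(k/K)^q\},\qquad\zeta_k=\max\{k/K,K/k\}^\delta\,\one_{k\notin[K/2,2K]}.
\]
Note that $\chi_K\in\mathcal W_{q,m}$. It is essential that the constant $C_0$ below does not depend on $m$.

\begin{lemma}\label{block}
There is $C_0=C_0(\Omega,\gamma,\delta)$ with the following property. For any $m\ge q$ there is $M$, independent of $K$, $n$ and $T'$, such that, with
\[
\omega_k=k\chi_K(k)+MK^{-m}k,\qquad f=\sum_k\omega_ku_k,\qquad\tilde f=\sum_k\zeta_k\omega_ku_k,
\]
we have
\begin{equation}\label{blockest}
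\sup_t\|f(t)\|_*\le C_0\Big(\|f(0)\|_*+\sup_t\|\tilde f(t)\|_*\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{barrier} with $\mu=\gamma^{-1}4^{-\delta}$. In this proof, $C'$ denotes constants that depend only on $\Omega,\gamma,\delta$. We fix $\theta>0$ so small that
\begin{equation}\label{theta}
\theta N\le\alpha,\qquad W^\theta e^{\theta AT}\le2.
\end{equation}

Let $k_0$ be given by (A3) for $\eta=\theta/W$. For the finitely many pairs $j\le i<k_0$, we have $\Pi_{ij}(\chi_K)\le(2k_0)^{m+1}K^{-m}$. Hence we can choose $M$, independently of $K$, so that
\[
a_{ij}\Pi_{ij}(\chi_K)\le\eta\,\omega_i\,j(d_i+d_j)\qquad\text{for all }j\le i.
\]
The term $MK^{-m}k$ does not contribute to \eqref{weak}, and $\sum_jj(d_i+d_j)u_j=J+d_i\rho$. Thus
\begin{equation}\label{source}
\sum_k\omega_kQ_k(u)\le\frac\theta W\sum_k\omega_ku_k(J+d_k\rho).
\end{equation}

Let $\bar d=\max\{d_k:K/2\le k\le2K\}$. By (A1), $d_k/\bar d\in[\mu,1]$ for $k\in[K/2,2K]$, and $d_k/\bar d\le\gamma\zeta_k$ for the other $k$. We fix $t_1\le T'$, $\sigma\in(0,T]$ and $x_0\in\Omega$, and for $0\le t\le t_1$ we put
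\[
y=\sigma+\bar d(t_1-t)\in[\sigma,2T],\qquad\phi=\Phi_y^{1-\theta}\Psi^\theta.
\]
Lemma \ref{barrier}(a), with $d=d_k/\bar d$, gives $(\p_t+d_k\Delta)\Phi_y\le C'\bar d\zeta_ky^{-1}\Phi_y$. Then, by \eqref{mult},
\[
(\p_t+d_k\Delta)\phi\le\Big(\frac{C'\bar d\zeta_k}{y}+\theta A-\frac\theta W(J+d_k\rho)\Big)\phi.
\]
Both $\phi$ and $u_k$ satisfy the Neumann condition. We multiply the $k$th equation by $\omega_k\phi$, integrate and sum over $k$. The absorption term cancels \eqref{source}, and we obtain
\begin{equation}\label{diffineq}
\frac d{dt}\int_\Omega\phi f\,dx\le\theta A\int_\Omega\phi f\,dx+\frac{C'\bar d}{y}\int_\Omega\phi\tilde f\,dx.
\end{equation}

Let $h(y)=y^{(1-\alpha)(1-\theta)-1}V(y)^\theta$. By Lemma \ref{barrier}(c), \eqref{star} and \eqref{theta}, any $v\ge0$ satisfies
\[
\int_\Omega\phi v\,dx\le C'h(y)\|v\|_*.
\]
By Lemma \ref{barrier}(b) and $\Psi\ge1$,
\[
h(\sigma)\,\sigma[G(\sigma)f(t_1)](x_0)\le C'\int_\Omega\phi(t_1)f(t_1)\,dx.
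\]
Moreover, for $y\geq\sigma$, \eqref{theta} gives
\[
\frac{h(y)}{h(\sigma)}\le\Big(\frac y\sigma\Big)^{-\alpha+\theta N/2}\le\Big(\frac y\sigma\Big)^{-\alpha/2}.
\]
We integrate \eqref{diffineq} over $[0,t_1]$, using $e^{\theta AT}\le2$ and $dy=-\bar d\,dt$. This yields
\[
\sigma[G(\sigma)f(t_1)](x_0)\le C'\|f(0)\|_*+C'\sup_t\|\tilde f(t)\|_*\int_\sigma^\infty\Big(\frac y\sigma\Big)^{-\alpha/2}\frac{dy}y.
\]
The last integral equals $2/\alpha$. Taking the supremum over $t_1,\sigma,x_0$ proves \eqref{blockest}.
\end{proof}

We now raise the weight until the coupling term in \eqref{blockest} can be absorbed.

\begin{proposition}\label{tail}
There is $r_0=r_0(\Omega,\gamma,\delta,q)$ such that, if $r\ge r_0$, then
\[
\sup_t\|\rho_K(t)\|_*\le CK^{1-r},\qquad K\in\mathbb D.
\]
\end{proposition}

\begin{proof}
Let $\nu=r-1\ge\delta+q+1$ and $m=3\nu+\delta$. The number
\[
\Theta=\sup_{K\in\mathbb D}K^\nu\sup_t\|\rho_K(t)\|_*
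\]
is finite, because $\rho_K=0$ for $K>n$. We take $M$ from Lemma \ref{block} and $K_0$ with $MK_0^{-m}\le1$. For $K<K_0$, Lemma \ref{pot} gives $K^\nu\|\rho_K\|_*\le C$.

Let $K\ge K_0$. We have $\rho_K\le f$. Since $\chi_K(k)\le(k/K)^\nu$, \eqref{star} gives $\|f(0)\|_*\le CK^{-\nu}$. To estimate $\tilde f$, we split the masses into dyadic ranges.

If $2^lK\le k<2^{l+1}K$ with $l\ge1$, then $\zeta_k\omega_k\le2\cdot2^{(l+1)(\delta+q)}k$. These masses contribute to $\|\tilde f\|_*$ at most
\[
2\sum_{l\ge1}2^{(l+1)(\delta+q)}(2^lK)^{-\nu}\Theta\le4^{\delta+q+1}2^{-\nu}K^{-\nu}\Theta.
\]
If $1\le 2^{-l-1}K\le k<2^{-l}K$ with $l\ge1$, then $\zeta_k\omega_k\le(2^{-3l\nu}+MK^{-3\nu})k$. These masses contribute at most
\[
\sum_{l\ge1}2^{-3l\nu}2^{(l+1)\nu}K^{-\nu}\Theta+MK^{-3\nu}\|\rho\|_*\le2\cdot2^{-\nu}K^{-\nu}\Theta+CK^{-\nu}.
\]
For the remaining masses $\zeta_k=0$. Thus \eqref{blockest} implies
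\[
\Theta\le C+C_0\big(4^{\delta+q+1}+2\big)2^{-\nu}\Theta.
\]
We choose $r_0\ge\delta+q+2$ so that the coefficient of $\Theta$ on the right is at most $1/2$ for $r\ge r_0$.
\end{proof}

\subsection{Pointwise bounds}

The norm $\|\cdot\|_*$ is invariant under the scaling of a quadratic reaction--diffusion system, so its boundedness alone is not enough. We show that the contribution of small scales is in fact small.

\begin{proposition}\label{small}
Let $r\ge r_0$ and $r-1>\delta(N+1)$. There is a non-decreasing function $\varpi$, independent of $n$ and $T'$, such that $\varpi(\sigma)\to0$ as $\sigma\to0^+$ and
\[
\sup_t\sigma\|G(\sigma)\rho(t)\|\le\varpi(\sigma),\qquad0<\sigma\le1.
\]
\end{proposition}

\begin{proof}
For $R\in\mathbb D$, we use Lemma \ref{barrier} with $\mu=d_1\gamma^{-1}R^{-\delta}$, and we denote the corresponding exponent by $\alpha_R$. Then $d_k\in[\mu,1]$ for $k\le R$. Fix $t_1,\sigma,x_0$ and put $y=\sigma+t_1-t$. Since $\sum_kkQ_k=0$, Lemma \ref{barrier}(a),(c) and \eqref{star} give
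\[
\frac d{dt}\int_\Omega\Phi_y\rho\,dx\le\frac1{\alpha_Ry}\int_\Omega\Phi_y\rho_R\,dx\le\frac6{\alpha_R\mu}y^{-1-\alpha_R}\|\rho_R\|_*.
\]
At $t=0$, the integral on the left is at most $6TA$. At $t=t_1$, it is at least $c_1^{-1}\sigma^{1-\alpha_R}[G(\sigma)\rho(t_1)](x_0)$. Integrating, and using Proposition \ref{tail} together with $\alpha_R^{-2}\mu^{-1}\le CR^{\delta(N+1)}$, we find
\[
\sigma\|G(\sigma)\rho(t_1)\|\le C\big(\sigma^{\alpha_R}+R^{\delta(N+1)+1-r}\big),
\]
with $C$ independent of $R$. We let $\varpi(\sigma)$ be the infimum of the right-hand side over $R\in\mathbb D$.
\end{proof}

From now on, we take $r\ge r_1$, where
\begin{equation}\label{r1}
r_1=\max\{r_0,\ \delta(N+1)+2,\ 3\lambda+2\delta+q+4\},\qquad p=r-\lambda-\delta-2.
\end{equation}
In particular, $p\ge2\lambda+\delta+q+2$.

\begin{proposition}\label{sup}
For $r\ge r_1$, we have $\sum_kk^p\sup_t\|u_k(t)\|\le C$.
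\end{proposition}

\begin{proof}
Let $\xi_k=\sup_t\|u_k(t)\|$ and $U=\sum_kk^p\xi_k<\infty$. We may assume that $U\ge1$. By \eqref{major}, there is $C_1\ge1$ with $\sum_kk^{p-\lambda}Q_k^+(\xi)\le C_1U^2$. We put
\[
\tau_k=(2C_1Uk^\lambda)^{-1},\qquad\text{so that}\qquad\sum_kk^p\tau_kQ_k^+(\xi)\le\frac U2.
\]
We have $\p_tu_k-d_k\Delta u_k\le Q_k^+(\xi)$. Duhamel's formula on $[\max\{t-\tau_k,0\},t]$ therefore gives
\[
\xi_k\le\|\mr u_k\|+\sup_t\|G(d_k\tau_k)u_k(t)\|+\tau_kQ_k^+(\xi).
\]
Proposition \ref{tail}, with $K\le k<2K$, shows that $\|u_k\|_*\le Ck^{-r}$. Since $d_k\tau_k\le1/U$, this and Proposition \ref{small} imply
\[
\|G(d_k\tau_k)u_k(t)\|\le\frac{C}{d_k\tau_k}\min\{\varpi(1/U),k^{-r}\}\le CUk^{\lambda+\delta}\min\{\varpi(1/U),k^{-r}\}.
\]
Summing with the weights $k^p$, we arrive at
\[
\frac U2\le\|\mr u\|_{\X_p}+CU\sum_k\min\{k^{r-2}\varpi(1/U),k^{-2}\}.
\]
By dominated convergence, the series tends to $0$ as $U\to\infty$. Hence there is $U_0$, independent of $n$ and $T'$, such that $U\ge U_0$ implies $U\le4\|\mr u\|_{\X_p}$.
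\end{proof}

\subsection{Full diffusion--collision equation}\label{full}

By a \emph{classical solution in $\X_p$} we mean $u\in C([0,\infty),\X_{p,+})$ whose components belong to $C^{1,2}((0,\infty)\times\ov\Omega)$ and satisfy \eqref{model} pointwise. Such a solution satisfies
\begin{equation}\label{mild}
u_k(t)=G(d_kt)\mr u_k+\int_0^tG(d_k(t-s))Q_k(u(s))\,ds.
\end{equation}
We shall use Kato's inequality in the following form. If $z(t)=\int_0^tG(d(t-s))v(s)ds$ with $d>0$ and $v\in L_1((0,T)\times\Omega)$, then
\begin{equation}\label{kato}
\int_\Omega z_+(t)\,dx\le\int_0^t\!\!\int_\Omega v\,\one_{z>0}\,dx\,ds.
\end{equation}

\begin{theorem}\label{MT}
Assume (A1)--(A3), and let $r\ge r_1$ and $p$ be as in \eqref{r1}. For any $\mr u\in\X_{r,+}$, problem \eqref{model} has a unique classical solution in $\X_p$, defined for all $t\ge0$. It satisfies
\[
\sum_kk\int_\Omega u_k(t,x)\,dx=\sum_kk\int_\Omega\mr u_k(x)\,dx,\qquad t\ge0.
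\]
\end{theorem}

\begin{proof}
By Proposition \ref{sup}, the truncated solutions, now denoted by $u^n$, are global. For any $T$, the sums $\sum_kk^p\sup_{t\le T}\|u_k^n(t)\|$ are bounded uniformly in $n$. By \eqref{major}, so are the reaction terms, with the weight $k^{p-\lambda}$.

Let $\mathcal H$ denote the parabolic H\"older space $C^{1/4,1/2}$. We recall two standard smoothing estimates for $G$, \cite{Lun}, in which time has been rescaled by $d_k$. The integral in \eqref{mild} is bounded in $\mathcal H([0,T]\times\ov\Omega)$ by $Cd_k^{-1}\sup_t\|Q_k\|$. For $t_0>0$, the first term is bounded in $\mathcal H([t_0,T]\times\ov\Omega)$ by $C_{t_0}d_k^{-1}\|\mr u_k\|$.

The truncated data converge uniformly to $\mr u_k$ for each $k$. Thus, by the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $u^n_k$ converges uniformly on $[0,T]\times\ov\Omega$, for all $k$ and $T$. The limit satisfies
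\[
\sum_kk^p\sup_{t\le T}\|u_k(t)\|<\infty,
\]
so $u\in C([0,T],\X_{p,+})$, and the convergence holds in $C([0,T],\X_{p-1})$. By \eqref{major} and dominated convergence, the truncated reaction terms converge to $Q(u)$ in $C([0,T],\X_1)$. Hence \eqref{mild} holds. Integrating it over $\Omega$ and using \eqref{weak} with $\chi=1$ gives the conservation of mass.

Applied to $u$, the smoothing estimates give $\sum_kk^{p-\lambda-\delta}\|u_k\|_{\mathcal H}<\infty$ on $[t_0,T]\times\ov\Omega$. Since $\mathcal H$ is an algebra and $p-\lambda-\delta\ge\lambda+1$, \eqref{major} shows that $Q_k(u)\in\mathcal H$ there. By Schauder theory \cite{LSU}, $u$ is a classical solution.

To prove uniqueness, let $v$ be another solution, $z=u-v$ and $\bar u=(u+v)/2$. Let $s=\lambda+q+1$ and $\chi(k)=k^{s-1}\in\mathcal W_{q,s-1}$. By (A3), $a_{ij}\Pi_{ij}(\chi)\le C(ij)^s$ for all $i,j$. Using $u_iu_j-v_iv_j=\bar u_iz_j+z_i\bar u_j$ and symmetry, we obtain
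\begin{align*}
\sum_kk^s\operatorname{sgn}(z_k)\big(Q_k(u)-Q_k(v)\big)&\le\sum_{i,j}a_{ij}\bar u_i|z_j|\big(\Pi_{ij}(\chi)+2i^s\big)\\
&\le C\|\bar u\|_{\X_{s+\lambda}}\sum_jj^s|z_j|.
\end{align*}
All sums converge absolutely, since $s+\lambda\le p$. Now \eqref{kato}, applied to $\pm z_k$, and Gr\"onwall's inequality give $z=0$.
\end{proof}

A \emph{weak solution} on $[0,T]$ is a sequence of nonnegative $v_k\in C([0,T],L_1(\Omega))$ such that $Q_k^\pm(v)\in L_1((0,T)\times\Omega)$, \eqref{mild} holds, and the total mass never exceeds its initial value.

\begin{proposition}\label{ws}
If, in addition to the assumptions of Theorem \ref{MT}, $a_{ij}\le a_1ij$ for some $a_1$, then any weak solution with the initial value $\mr u$ coincides with the classical one.
\end{proposition}

\begin{proof}
Let $z=u-v$, $s_k=\one_{z_k>0}$ and $E(t)=\sum_kk\int_\Omega(z_k)_+dx$. Since $u$ conserves mass, $\sum_kk\int_\Omega z_kdx\ge0$, and so $\sum_kk\int_\Omega|z_k|dx\le2E$. By \eqref{kato},
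\[
E(t)\le\frac12\int_0^t\!\!\int_\Omega\sum_{i,j}a_{ij}(u_iu_j-v_iv_j)S_{ij}\,dx\,dt',\qquad S_{ij}=\sum_kks_kb^k_{ij}-is_i-js_j.
\]
To justify the rearrangement, note that the terms containing $u_iu_j$ are absolutely summable. So is the loss term of $v$, because $a_{ij}is_iv_iv_j\le a_1i^2u_i\,jv_j$. The gain term of $v$ has a fixed, negative, sign.

By (A2), $-is_i-js_j\le S_{ij}\le i(1-s_i)+j(1-s_j)$. If $s_i=s_j$, then $(u_iu_j-v_iv_j)S_{ij}\le0$. If $s_i=1$ and $s_j=0$, then $-i\le S_{ij}\le j$ and $v_i\le u_i$, so
\[
(u_iu_j-v_iv_j)S_{ij}=(u_j|z_i|-v_i|z_j|)S_{ij}\le ju_j|z_i|+iu_i|z_j|.
\]
The remaining case is symmetric. Consequently, $E(t)\le2a_1\int_0^t\|u(t')\|_{\X_2}E(t')dt'$, and $E=0$.
\end{proof}

\section{Applications}\label{appl}
\subsection{Collisions with arbitrary outcome}

A collision involves no mass transfer if each partner splits separately. Let $\beta^k_{ij}\ge0$ be the number of fragments of mass $k$ produced by the partner of mass $i$, so that $\beta^k_{ij}=0$ for $k>i$ and $\sum_kk\beta^k_{ij}=i$. Suppose that, with probability $e_{ij}=e_{ji}\in[0,1]$, the collision has instead an arbitrary outcome $\hat b^k_{ij}$ satisfying the conditions on $b^k_{ij}$ in (A2). We assume
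\begin{equation}\label{mixed}
b^k_{ij}=e_{ij}\hat b^k_{ij}+(1-e_{ij})(\beta^k_{ij}+\beta^k_{ji}),\qquad\lim_{i+j\to\infty}\frac{e_{ij}a_{ij}}{(i+j)(d_i+d_j)}=0.
\end{equation}

\begin{proposition}\label{app1}
If \eqref{mixed} holds, then (A3) is satisfied with $q=0$.
\end{proposition}

\begin{proof}
Any $\chi\in\mathcal W_{0,m}$ is non-decreasing, so the collisions without mass transfer make a non-positive contribution to $\Pi_{ij}(\chi)$. For $j\le i$, it follows that
\[
\Pi_{ij}(\chi)\le e_{ij}\big((i+j)\chi(i+j)-i\chi(i)\big)\le e_{ij}\,i\chi(i)\big((1+j/i)^{m+1}-1\big)\le(m+1)2^me_{ij}\,j\chi(i).
\]
By \eqref{mixed}, $(m+1)2^me_{ij}a_{ij}\le\eta\,i(d_i+d_j)$ for all large $i$ and all $j\le i$.
\end{proof}

\begin{example}
For aggregates of fractal dimension $D>1$ in three dimensions, the Stokes--Einstein law and the Brownian kernel are
\[
d_k=k^{-1/D},\qquad a_{ij}=(d_i+d_j)(i^{1/D}+j^{1/D}),
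\]
and \eqref{HR} holds. It also holds for the ballistic kernel $(i^{1/3}+j^{1/3})^2(i^{-1}+j^{-1})^{1/2}$ if $d_k=k^{-\delta}$ with $0\le\delta<5/6$, and for any bounded kernel if $kd_k\to\infty$.
\end{example}

\begin{remark}
The factor $i+j$ in \eqref{HR} cannot be replaced by any higher power. Take $d_k=1$, pure coalescence and $a_{ij}=(ij)^\beta$ with $1/2<\beta<1$. There are spatially homogeneous weak solutions with finitely supported data that lose mass in finite time, \cite{Jeo,BLL}. The proof of Proposition \ref{ws} does not use (A3). Hence these data admit no global mass-conserving classical solution in $\X_2$.
\end{remark}

\subsection{Breakage-dominated collisions}

For $j\le i$ and $z>0$, let
\[
P_{ij}(z)=\frac1i\sum_{k>zi}kb^k_{ij}.
\]
This is the mass of the products heavier than $zi$, relative to the mass of the larger parent. We assume that there are $z_0,P_0\in(0,1)$ and $i_0$ such that
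\begin{equation}\label{dom}
P_{ij}(z_0)\le P_0\quad\text{for }i\ge i_0,\ j\le i,\qquad\lim_{j\to\infty}\sup_{i\ge j}P_{ij}(1)=0.
\end{equation}
The first condition plays the role of the equi-integrability of the fragmentation kernel in \cite{BaMa}, and the next proof follows the splitting used there.

\begin{proposition}\label{app2}
If \eqref{dom} holds, then (A3) is satisfied.
\end{proposition}

\begin{proof}
We choose $q$ so that $2z_0^q\le(1-P_0)/2$. Let $\chi\in\mathcal W_{q,m}$, $i\ge i_0$ and $j\le i$. Splitting the sum at $z_0i$ and at $i$, we get
\[
\frac1{i\chi(i)}\sum_kk\chi(k)b^k_{ij}\le2z_0^q+P_0+P_{ij}(1)\big((1+j/i)^m-1\big).
\]
By \eqref{dom}, there is $j_0$ such that the last term is at most $(1-P_0)/2$ for $j\ge j_0$. Since $P_{ij}(1)\le1$, the same is true for $j<j_0$ once $i$ is large. Thus $\Pi_{ij}(\chi)\le0$ for all large $i$, uniformly in $j$ and $\chi$.
\end{proof}

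\begin{example}
Let the partners coalesce with probability $e_{ij}$ and otherwise disintegrate into monomers. Then \eqref{dom} holds if $\sup e_{ij}<1$ and $e_{ij}\to0$ as $\min\{i,j\}\to\infty$. Large clusters may thus keep accreting small ones, and the kernel may be a gelling one, such as $a_{ij}=ij$.
\end{example}

\subsection{Summary of the results}

Theorem \ref{MT} and Propositions \ref{ws}, \ref{app1} and \ref{app2} give the following.

\begin{theorem}\label{Thsum}
Let $N\ge1$, let (A1) and (A2) hold, and assume one of the following conditions.
\begin{description}
\item 1. The kernel satisfies \eqref{HR}, and the outcome $b^k_{ij}$ is arbitrary.
\item 2. More generally, \eqref{mixed} holds. This includes breakage without mass transfer, with any kernel of polynomial growth.
\item 3. Breakage prevails in the sense of \eqref{dom}, with any kernel of polynomial growth.
\end{description}
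Then there is $r_1$, independent of the initial data, such that for $r\ge r_1$ and any $\mr u\in\X_{r,+}$, problem \eqref{model} has a unique global classical solution in $\X_{r-\lambda-\delta-2}$. This solution conserves mass. If $a_{ij}=O(ij)$, which is automatic in case 1, then it is also the only weak solution.
\end{theorem}

\section{Conclusion}

We proved that the discrete coagulation equation with collisional breakage and vanishing diffusion has unique global classical solutions for large data, in any dimension. In particular, diffusion cannot cause blow-up or loss of mass in a Brownian suspension with rapidly decaying mass distribution, whatever happens to the clusters when they collide. The main step was the tail estimate of Proposition \ref{tail}, in which the large-weight argument of \cite{BaMa} is applied to the coupling between dyadic ranges of masses.

Some questions are not answered here. Our bounds depend on $T$, so they do not determine the long-time behaviour. The exponent $r_1$ and the loss of $\lambda+\delta+2$ moments are not optimised. For arbitrary outcomes, we do not cover the borderline case in which the quotient in \eqref{HR} is only bounded. Finally, the continuous model would require additional control of clusters with mass close to zero.

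\end{document}
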